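# The Minkowski inequality in higher dimensions via least-area hulls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the sharp Minkowski inequality for total absolute mean curvature, in every dimension, for all smooth domains that fill a fraction $1/e$ of some ball, and for all whose isoperimetric ratio is close to that of a ball. No convexity, star-shapedness or topological assumption is made. For arbitrary domains we deduce a lower bound, with sharp constant, in terms of volume and a positive power of area. The inequality in terms of area alone remains open in general.

## 1 Introduction

### 1.1 Background

Throughout, $m\geq 2$ and $\Omega\subset\mathbb R^{m+1}$ is a non-empty bounded open set with smooth boundary $M$, possibly disconnected. We write $\nu$ for the outward unit normal and $H$ for the average of the principal curvatures. Let $\omega$ be the area of the unit sphere $S^m$ and $\beta$ the volume of the unit ball in $\mathbb R^m$, so that $\omega\geq2\beta$. Define three radii by
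$$\int_M|H|\,dvol=\omega\rho_H^{m-1},\qquad \operatorname{Area}(M)=\omega\rho_A^m,\qquad \operatorname{Vol}(\Omega)=\frac{\omega}{m+1}\rho_V^{m+1}.$$
For convex $\Omega$, the classical Minkowski inequality says that $\rho_H\geq\rho_A$, that is,
$$\int_M|H|\,dvol\geq \omega^{1/m}\operatorname{Area}(M)^{\frac{m-1}{m}}.\tag{1.1}$$
Whether convexity can be dropped, or at least weakened to $H\geq0$, is a long-standing question; see [4, 5].

For $m=2$ the answer has just been found. Topping [17] proved his sharp diameter conjecture for embedded surfaces by comparing $M$ with its mean-convex hull, and Miura [14] extended this to immersions. Fogagnolo and Mazzieri [7] combined Topping's comparison with a balance formula for area and a bound on the circumradius to prove (1.1) for all $\Omega\subset\mathbb R^3$. Other proofs are in [13, 18].

For $m\geq3$ the question is recorded as open in [7], where two obstacles are identified. Topping's comparison rests on a Crofton formula that is special to $\mathbb R^3$. Also, $\int|H|$ no longer controls the circumradius, because a long thin tentacle costs almost nothing.

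The known cases in higher dimensions include mean-convex star-shaped domains (Guan–Li [11]) and outward minimising domains (Huisken; see [8]). Near the sphere, Glaudo [10] proved (1.1) for $C^1$-small perturbations, with an arbitrarily small loss in the constant. For arbitrary domains, Brendle's inequality [2] gives (1.1) with $\beta$ in place of $\omega$, and the weaker $L^2$ analogue of (1.1) holds with the sharp constant [3].

There is one further general result, which involves the following quantity. We write $P$ for perimeter.

**Definition 1.1.** The *enclosing radius* $\rho=\rho(\Omega)$ of a bounded open set is given by
$$\omega\rho^m=\inf\{P(E)\ :\ E\supset\Omega\text{ bounded}\}.$$

The enclosing radius is monotone under inclusion, and the isoperimetric inequality gives $\rho_V\leq\rho\leq\rho_A$.

**Theorem 1.2** (Agostiniani–Fogagnolo–Mazzieri [1, Theorem 1.1]). *Every bounded open set with smooth boundary satisfies $\rho_H\geq\rho$.*

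In particular $\rho_H\geq\rho_V$. However, Theorem 1.2 takes no account of area that is hidden in holes, folds and cavities.

### 1.2 New results

Our main theorem counts all of the hidden area, provided that most of $M$ lies in a ball of a certain size. The remainder of $M$ may extend arbitrarily far.

**Theorem 1.3** (Main theorem). *Suppose that $r>0$ and $\eta\geq0$ satisfy*
$$r+10\eta<\frac{m}{m-1}\,\rho,\tag{1.2}$$
*and that the part of $M$ outside some closed ball of radius $r$ has area at most $\beta\eta^m$. Then (1.1) holds, with equality only if $\Omega$ is a ball.*

Taking $\eta=0$ and using $\rho\geq\rho_V$ gives a criterion that involves only volume.

**Corollary 1.4.** *If $\Omega$ lies in a ball $B$ and $\operatorname{Vol}(\Omega)>(1-\frac1m)^{m+1}\operatorname{Vol}(B)$, then (1.1) holds, with equality only if $\Omega$ is a ball.*

The required fraction is $16/81$ in $\mathbb R^4$, and is less than $1/e$ in every dimension.

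Allowing $\eta>0$ lets us treat a neighbourhood of the ball in a very weak sense, with no restriction on topology, diameter or slope.

**Theorem 1.5.** *There exists $\varepsilon=\varepsilon(m)>0$ such that if $\min\{\rho_H,\rho_A\}\leq(1+\varepsilon)\rho_V$, then (1.1) holds, with equality only if $\Omega$ is a ball.*

From this we obtain a sharp inequality that needs no hypothesis at all.

**Corollary 1.6.** *There exists $\theta=\theta(m)>0$ such that every $\Omega$ satisfies*
$$\rho_H\geq\rho_A^{\theta}\,\rho_V^{1-\theta},$$
*with equality only if $\Omega$ is a ball.*

**Remark 1.7.** The case $\theta=0$ was known, and the case $\theta=1$ is the open question. We do not settle that question: our $\theta$ comes from a compactness argument and may be small.

Adding a small cavity to a ball shows that $|H|$ cannot be replaced by $H_+=\max\{H,0\}$ in these results. For star-shaped domains the replacement is possible.

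**Theorem 1.8.** *Suppose that $\Omega$ lies in the ball of radius $\frac m{m-1}\rho$ centred at $p$, and that $\langle x-p,\nu\rangle\geq0$ on $M$. Then*
$$\int_MH_+\,dvol\geq\omega^{1/m}\operatorname{Area}(M)^{\frac{m-1}m}.$$

This applies to every domain that is star-shaped about the origin and satisfies $B_{1-1/m}\subset\Omega\subset B_1$. It therefore removes the loss in Glaudo's estimate [10], which was previously known to be removable only under axial symmetry. With $H$ in place of $H_+$, the inequality fails arbitrarily close to the sphere [4, 10].

Finally, it is enough for the hidden parts of $M$ to be small individually. Call a minimiser $K$ in Definition 1.1 a *least-area hull* of $\Omega$. Call the connected components of the closure of $(M\setminus\partial K)\cup(\partial K\setminus M)$ its *pockets*.

**Theorem 1.9.** *If $\Omega$ has a least-area hull each of whose pockets lies in a closed ball of radius $\frac m{m-1}\rho$, then (1.1) holds.*

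The outward minimising domains of Huisken's theorem are those that have a hull with no pockets.

**Remark 1.10.** The use of a hull whose curvature is carried by its contact set with $M$ follows Topping [17]. The balance formula and the convexity step below follow Fogagnolo and Mazzieri [7], who noted that the convexity step survives in higher dimensions. What we add is a way past their two obstacles, under the stated hypotheses. Lemma 2.4 replaces the Crofton comparison. A truncation argument, of a kind familiar from isoperimetric problems, replaces the circumradius bound.

## 2 Proofs

A least-area hull exists by the direct method, because intersecting a competitor with a large ball does not increase its perimeter. We fix one, $K$, and choose the closed representative whose boundary is the support of its perimeter measure. We need the standard regularity theory for this obstacle problem.

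**Theorem 2.1** ([12, Theorem 1.3]; see also [16]). *There is a compact set $Z\subset\partial K\setminus M$, of Hausdorff dimension at most $m-7$ and empty if $m\leq6$, such that $\partial K\setminus Z$ is a $C^{1,1}$ hypersurface and $\partial K\setminus(Z\cup M)$ is a smooth minimal hypersurface.*

Write $\mathcal C=\partial K\cap M$ for the contact set, and split the curvature of $M$ into
$$h_0=\int_{\mathcal C}|H|\,dvol,\qquad h_1=\int_{M\setminus\mathcal C}|H|\,dvol.$$
The plan is to pay for the area of $\partial K$ with $h_0$, and for the hidden area with $h_1$.

**Lemma 2.2** (Balance formula). *Almost everywhere on $\mathcal C$ we have $H_{\partial K}=H\geq0$. Every smooth vector field $X$ on $\mathbb R^{m+1}$ satisfies*
$$\int_M\operatorname{div}_MX-\int_{\partial K}\operatorname{div}_{\partial K}X=m\int_{M\setminus\mathcal C}H\langle X,\nu\rangle.\tag{2.1}$$

*Proof.* Near a contact point, $M$ and $\partial K$ are graphs of ordered $C^{1,1}$ functions. Their difference has zero gradient on its zero set, and hence zero Hessian almost everywhere there. So the normals agree on $\mathcal C$, and the mean curvatures agree almost everywhere on $\mathcal C$. Outward variations of $K$ cannot reduce its perimeter, so $H_{\partial K}\geq0$.

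Away from $M$, the set $K$ locally minimises perimeter and so is stationary, even across $Z$. A partition of unity now gives
$$\int_{\partial K}\operatorname{div}_{\partial K}X=m\int_{\mathcal C}H\langle X,\nu\rangle.$$
Subtract this from the first variation formula for $M$. ∎

We will twice need to apply a result for smooth domains to a domain with a corner. The next lemma bounds the cost of doing so.

**Lemma 2.3** (Rounding a corner). *Let $E=E_1\cap E_2$ be a non-empty bounded intersection of open sets. Suppose that near $\overline E$ both are $C^{1,1}$ domains, and that their boundaries are smooth and transverse along the possibly empty set $\Gamma=\partial E_1\cap\partial E_2$. Then there are smooth open sets $F_j\supset E$, lying within distance $o(1)$ of $E$, such that $\operatorname{Area}(\partial F_j)\to\operatorname{Area}(\partial E)$ and*
$$\limsup_{j\to\infty}\int_{\partial F_j}|H|\leq\int_{\partial E\setminus\Gamma}|H|+\frac\pi m\mathcal H^{m-1}(\Gamma).\tag{2.2}$$

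*Proof.* The set $\overline E$ has positive reach [6], so $d=\operatorname{dist}(\cdot,E)$ is locally $C^{1,1}$ where it is small and positive. For small $t$, the level set $\{d=t\}$ has two parts.

The first is the parallel displacement of $\partial E\setminus\Gamma$. Its area and its integral of $|H|$ converge to those of $\partial E\setminus\Gamma$ as $t\downarrow0$. The second is a sector, of angle less than $\pi$, of the tube of radius $t$ about $\Gamma$. It has area at most $(\pi t+O(t^2))\mathcal H^{m-1}(\Gamma)$, and on it $|H|\leq\frac1{mt}+O(1)$. Thus the level sets of $d$ have all the required properties except smoothness.

Fix a small $t$, and let $d_\tau$ be a mollification of $d$. Near $\{t\leq d\leq2t\}$ we have $d_\tau\to d$ in $C^1$ and in $W^{2,1}$. The areas of the level sets therefore converge uniformly for levels $s\in[t,2t]$. By the coarea formula, the average over such $s$ of $\int_{\{d_\tau=s\}}|H|$ converges to the corresponding average for $d$. Take $F=\{d_\tau<s\}$, with $\tau$ sufficiently small and $s$ a level at which the integral does not exceed its average. Then let $t\downarrow0$. ∎

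We can now strengthen Theorem 1.2 so that it uses only the curvature on the contact set.

**Lemma 2.4.** *We have $h_0\geq\omega\rho^{m-1}$.*

*Proof.* The idea is to apply Theorem 1.2 to $K$, after cutting out its singular set at negligible cost.

Fix $\delta>0$. Since $\mathcal H^{m-1}(Z)=0$, we can cover $Z$ by finitely many balls $B(x_i,r_i)$ with $\sum r_i^{m-1}<\delta$, such that the closures of the doubled balls avoid $\overline\Omega$. Choose a smooth $\varphi\geq0$ that equals $1$ on $B_1$ and is supported in $B_2$. Set
$$\psi(x)=\sum_i\varphi\Big(\frac{x-x_i}{r_i}\Big).$$
Comparing $K$ with $K\cup B(x,s)$ shows that $\operatorname{Area}(\partial K\cap B(x,s))\leq\omega s^m$. Hence
$$\int_{\mathbb R^{m+1}}|D^2\psi|+\int_{\partial K}|D\psi|\leq C(m)\delta.$$

On a regular level set of $\psi$ we have $|H|\leq|D^2\psi|/|D\psi|$. The coarea formula and Sard's theorem therefore give a value $t\in(0,1)$, regular both for $\psi$ and for its restriction to $\partial K\setminus(Z\cup M)$, such that
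$$\int_{\{\psi=t\}}|H|+\mathcal H^{m-1}(\partial K\cap\{\psi=t\})\leq C(m)\delta.$$

The set $E=\operatorname{Interior}(K)\cap\{\psi<t\}$ contains $\Omega$, and its closure avoids $Z$. Lemmas 2.2 and 2.3 give smooth sets $F_j\supset\Omega$ with
$$\limsup_{j\to\infty}\int_{\partial F_j}|H|\leq h_0+C(m)\delta.$$
By Theorem 1.2, each of these integrals is at least $\omega\rho(F_j)^{m-1}\geq\omega\rho^{m-1}$. Now let $\delta\downarrow0$. ∎

From here on we abbreviate
$$R=\frac m{m-1}\rho.$$
Lemma 2.4 gives $\rho_H^{m-1}\geq\rho^{m-1}+h_1/\omega$. By the convexity of $t\mapsto t^{m/(m-1)}$,
$$\omega\rho_H^m\geq\omega\rho^m+Rh_1.\tag{2.3}$$
Thus each unit of curvature off the contact set pays for $R$ units of area. The balance formula shows that this is enough for all the area in a ball of radius $R$.

**Lemma 2.5.** *Every closed ball $B$ of radius $L$ satisfies*
$$\operatorname{Area}(M\cap B)\leq\omega\rho^m+Lh_1.\tag{2.4}$$
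*In particular, if $M$ lies in a closed ball of radius $R$, then (1.1) holds.*

*Proof.* Centre $B$ at the origin and fix $\delta>0$. Choose a smooth $f$ with $f(s)=s$ for $s\leq L$, with $0\leq f'\leq1$, and with $f\leq L+\delta$. Let $X=f(|x|)\,x/|x|$.

The derivative of $X$ is symmetric, with eigenvalues $f'$ and $f/|x|$, both in $[0,1]$. So its trace over any hyperplane lies in $[0,m]$, and equals $m$ on $B$. Then (2.1) gives
$$m\operatorname{Area}(M\cap B)-m\omega\rho^m\leq m(L+\delta)h_1.$$
Letting $\delta\downarrow0$ proves (2.4). The last assertion follows from (2.3). ∎

*Proof of Theorem 1.8.* Taking $X=x-p$ in (2.1) gives
$$\operatorname{Area}(M)-\omega\rho^m=\int_{M\setminus\mathcal C}H\langle x-p,\nu\rangle\leq R\int_{M\setminus\mathcal C}H_+.$$
Since $H\geq0$ almost everywhere on $\mathcal C$, the derivation of (2.3) remains valid with $H_+$ in place of $|H|$ in the definitions of $\rho_H$ and $h_1$. The two inequalities together give the result. ∎

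*Proof of Theorem 1.9.* Let $\mathcal P$ be the union of the pockets, which is compact, and fix $\delta>0$. In a compact metric space, each component is the intersection of the open and closed sets that contain it. We can therefore partition $\mathcal P$ into finitely many disjoint compact sets $\mathcal P_i$, each lying in a ball $B(p_i,R+\delta)$.

Choose a smooth $X$ that equals $x-p_i$ near $\mathcal P_i$. In (2.1) the contributions from $\mathcal C$ cancel, and on the rest of $M\cup\partial K$ the tangential divergence of $X$ is $m$. Hence
$$\operatorname{Area}(M)-\omega\rho^m\leq(R+\delta)h_1.$$
Let $\delta\downarrow0$ and apply (2.3). ∎

For the main theorem we must also deal with the part of $M$ outside the ball. If that part is small, then it carries much more curvature than is needed to pay for its own area. The precise statement we use is the following.

**Theorem 2.6** (Brendle [2]). *Every compact hypersurface $N\subset\mathbb R^{m+1}$, with or without boundary, satisfies*
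$$\int_N|H|\,dvol+\frac1m\mathcal H^{m-1}(\partial N)\geq\beta^{1/m}\operatorname{Area}(N)^{\frac{m-1}m}.$$

It follows that if (1.1) were to fail, then every cut separating the outer part from the rest would have to be large. This will force the outer part to end before radius $R$.

*Proof of the main Theorem 1.3.* Scale so that $\rho=1$, and centre the given ball at the origin. Then $R\leq2$ and $\eta<1/5$. Write $A=\operatorname{Area}(M)\geq\omega$. If $\eta=0$, then (1.1) follows from Lemma 2.5, so for the inequality we may assume that $\eta>0$.

For $s\geq r$, define
$$\alpha(s)=\operatorname{Area}(M\setminus\overline{B_s})=\beta\,\xi(s)^m,\qquad \ell(s)=\mathcal H^{m-1}(M\cap\partial B_s),\qquad \Omega_s=\Omega\cap B_s.$$
The function $\xi$ is non-increasing and at most $\eta$. For almost every $s$, the sphere $\partial B_s$ is transverse to $M$, and the coarea formula gives $-\alpha'(s)\geq\ell(s)$. We work with such $s$.

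We first check that cutting at radius $s$ barely changes the enclosing radius. The field $s^mx/|x|^{m+1}$ is divergence-free and has length at most $1$ outside $B_s$. The divergence theorem on $\Omega\setminus\overline{B_s}$ therefore gives
$$\operatorname{Area}(\Omega\cap\partial B_s)\leq\alpha(s).\tag{2.5}$$
So $\Omega\setminus\overline{B_s}$ has perimeter at most $2\alpha(s)$. Adding this set to any set that contains $\Omega_s$ produces a set that contains $\Omega$, up to a null set. Thus $\omega\rho(\Omega_s)^m\geq\omega-2\alpha(s)$, and since $\omega\geq2\beta$,
$$\rho(\Omega_s)\geq1-\eta^2.\tag{2.6}$$
Because $s\geq\rho(\Omega_s)$, we learn that $r\geq24/25$. Then (1.2) gives $\eta<1/9$.

Now restrict to $r<s<r+8\eta$. By (2.6) and (1.2),
$$\frac m{m-1}\rho(\Omega_s)\geq R-2\eta^2>s.$$
Lemma 2.5 therefore applies to the smooth approximations of $\Omega_s$ provided by Lemma 2.3. The spherical part of $\partial\Omega_s$ has $|H|=1/s$, and its area is bounded by (2.5). Passing to the limit, we obtain
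$$\int_{M\cap B_s}|H|+\frac{\alpha}{s}+\frac\pi m\ell\ \geq\ \omega^{1/m}(A-\alpha)^{\frac{m-1}m}\ \geq\ \omega^{1/m}A^{\frac{m-1}m}-\alpha.\tag{2.7}$$
The last step uses $(1-t)^{(m-1)/m}\geq1-t$ and $A\geq\omega$. For the outer part, Theorem 2.6 gives
$$\int_{M\setminus B_s}|H|+\frac1m\ell\geq\beta\xi^{m-1}.\tag{2.8}$$

Suppose that (1.1) fails. Adding (2.7) and (2.8), and using $s\geq1/2$ and $\xi<1/9$, we find
$$\frac{\pi+1}m\,\ell\geq\beta\xi^{m-1}-3\alpha=\beta\xi^{m-1}(1-3\xi)\geq\frac23\beta\xi^{m-1}.$$
Since $\ell\leq-\alpha'=-m\beta\xi^{m-1}\xi'$, it follows that $\xi'\leq-1/7$ almost everywhere that $\xi>0$. As $\xi$ is non-increasing and $\xi(r)\leq\eta$, we must have $\xi(r+8\eta)=0$.

Hence $M$ lies in the closed ball of radius $r+8\eta<R$. Lemma 2.5 then gives (1.1), a contradiction. This proves the inequality.

It remains to treat equality. The enclosing radius varies continuously under ambient diffeomorphisms that are $C^1$-close to the identity, and (1.2) is strict. So the hypothesis persists under small smooth deformations, after slightly increasing $r$ and $\eta$. If equality holds in (1.1), then $M$ is therefore a local minimiser of the difference between its two sides.

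Near a point where $H\neq0$, choose the normal for which $H>0$, and write $\mathrm{II}$ for the second fundamental form. Under a normal variation with speed $f$ supported there, $\int|H|$ and the area change at the rates
$$\frac1m\int f\,(m^2H^2-|\mathrm{II}|^2)\qquad\text{and}\qquad m\int fH$$
respectively. The Euler–Lagrange equation is thus
$$m^2H^2-|\mathrm{II}|^2=\frac{m(m-1)H}{\rho_A}.$$
Since $|\mathrm{II}|^2\geq mH^2$, we have $|H|\geq1/\rho_A$ wherever $H\neq0$, with equality only at umbilic points.

Every component of $M$ contains a point where $H\neq0$, so by continuity $|H|\geq1/\rho_A$ everywhere. But equality in (1.1) says that $\int_M|H|=A/\rho_A$. Therefore $M$ is umbilic, and each component is a sphere of radius $\rho_A$. Since $A=\omega\rho_A^m$, there is only one component. ∎

To prove Theorem 1.5, we show that small total curvature forces the area to concentrate near a sphere.

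*Proof of Theorem 1.5.* There is nothing to prove if $\rho_H>\rho_A$, so we may assume that $\rho_H\leq(1+\varepsilon)\rho_V$. It suffices to show that in any sequence $\Omega_j$ with $\rho_V=1$ and $\rho_H\to1$, the hypothesis of Theorem 1.3 holds for all large $j$.

Let $M_j=\partial\Omega_j$, and let $K_j$ be a least-area hull. By (2.3) and $\rho\geq1$, we have $\rho\to1$ and $h_1\to0$. Thus $P(K_j)\to\omega$, while $\operatorname{Vol}(K_j)\geq\operatorname{Vol}(\Omega_j)=\operatorname{Vol}(B_1)$. By the stability of the isoperimetric inequality [9], after translating we have $K_j\to B_1$ in $L^1$, and hence $\Omega_j\to B_1$ in $L^1$.

Lower semicontinuity of perimeter gives $\liminf\operatorname{Area}(M_j\cap B_r)\geq\omega$ for each $r>1$. On the other hand, (2.4) gives $\limsup\operatorname{Area}(M_j\cap B_L)\leq\omega$ for each $L$. Consequently, for all $1<r<L$,
$$\operatorname{Area}(M_j\cap B_r)\to\omega,\qquad \operatorname{Area}\big(M_j\cap(B_L\setminus B_r)\big)\to0.\tag{2.9}$$

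We must still exclude area that escapes to infinity. For $r\in(1,2)$, choose a smooth field $X$ supported in $B_3$, with $X=x$ on $B_r$ and $|X|\leq r^2$. The first variation formula and (2.9) give
$$mr^2\int_{M_j\cap B_3}|H|\geq\int_{M_j}\operatorname{div}_{M_j}X\to m\omega.$$
Since $r$ can be taken arbitrarily close to $1$, and $\int_{M_j}|H|\to\omega$, we deduce that $\int_{M_j\setminus B_3}|H|\to0$.

By (2.9) and the coarea formula, there are radii $s_j\in(3,4)$ such that $\partial B_{s_j}$ is transverse to $M_j$ and $\mathcal H^{m-1}(M_j\cap\partial B_{s_j})\to0$. Theorem 2.6 now shows that $\operatorname{Area}(M_j\setminus B_{s_j})\to0$. Together with (2.9), this gives $\operatorname{Area}(M_j\setminus B_r)\to0$ for every $r>1$.

Fix $r\in(1,\frac m{m-1})$. For large $j$, the hypothesis of Theorem 1.3 holds with this $r$ and a sufficiently small $\eta$. ∎

*Proof of Corollary 1.6.* Theorem 2.6, applied to $M$, gives $\rho_H\geq c\rho_A$ with $c=(\beta/\omega)^{1/(m(m-1))}<1$. With $\varepsilon$ as in Theorem 1.5, define $\theta\in(0,1)$ by
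$$c^\theta(1+\varepsilon)^{1-\theta}=1.$$
If $\rho_H\leq(1+\varepsilon)\rho_V$, then Theorem 1.5 gives $\rho_H\geq\rho_A\geq\rho_A^\theta\rho_V^{1-\theta}$, with equality only for a ball. Otherwise,
$$\rho_H=\rho_H^\theta\rho_H^{1-\theta}>(c\rho_A)^\theta\big((1+\varepsilon)\rho_V\big)^{1-\theta}=\rho_A^\theta\rho_V^{1-\theta}.\qquad∎$$
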